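# Pooled interpolation under arbitrary covariate and model shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the risk of the pooled minimum-norm interpolator, and of ridge regression, when each observation may have its own covariance matrix and its own regression function. The covariances need not commute. In the setting of Song, Gu, Bhattacharya and Sur, the approximation error is $O_P(p^{-1/2})$ under bounded fourth moments, and this rate is optimal. The general bound is dimension-free. It also removes the commutativity assumption from the deterministic equivalent of Wu, Chen, Misiakiewicz and Mondelli, as they conjectured was possible.

## 1. Previous results and what is new

Song, Gu, Bhattacharya and Sur [1] compute the risk of the pooled interpolator for $p\asymp n$, $p>n$, and well-conditioned covariances, in two separate cases.

- **Model shift (their Theorem 3.1).** The datasets share one covariance. The error is $O(p^{-1/12})$ for Gaussian designs. Their Theorem 5.1 gives $o(1)$ for designs with all moments.
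- **Covariate shift (their Theorem 4.1).** Two datasets share one signal and have commuting covariances. The error is $O(p^{-1/12})$, given more than four moments.

Their Section 7 leaves open simultaneous shifts, non-commuting covariances, and several sources under covariate shift.

Later extensions retain commutativity. Rezaei et al. [3] allow nonzero means. Huang et al. [4] treat heterogeneous Gaussian data with a vanishing ridge. Wu, Chen, Misiakiewicz and Mondelli [2, Theorem 2] prove a dimension-free result for a fixed number of datasets, with a common signal, a positive ridge, stretched-exponential concentration and commuting covariances. They conjecture that their formula holds without commutativity, possibly with a worse additive error.

Underparametrized pooling is treated in [5], and a single distribution in [6–8]. The fixed-point equation (1) below is classical [9]. Louart [10] approximates resolvents and their products for heterogeneous, non-commuting second moments.

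**Contribution.** Theorem 1 settles the three problems of [1] together.

- It allows any number of sources, up to one per observation.
- It improves the rate from $p^{-1/12}$ to the optimal $p^{-1/2}$, using only four moments.
- It covers zero and positive ridge, and requires neither well-conditioned covariances nor a linear model.
- It proves the non-commutative extension conjectured in [2].

**Method.** We replace population terms by observations one at a time, an idea used for one distribution by Cheng and Montanari [7]. Errors propagate through a random triangular matrix $T$. The key step is that $I-T$ is an approximate Cholesky factor of a deterministic matrix $I-M$. This gives stability and identifies the risk directly at zero ridge. An a priori norm bound uses the small-ball method [11].

## 2. Results

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_r$ for the $L^r$ norm. Also $\|b\|_A^2=b^\top Ab$.

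Let $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $i\le n$, be independent, with $\Sigma_i=\mathbb E x_ix_i^\top\ne0$. Let $X$ have rows $x_i^\top$. For $\lambda\ge0$, a test covariance $A\succeq0$ and a target $\beta_0$, put
$$
\hat\beta=X^\top(XX^\top+\lambda I)^+y,\qquad R=\|\hat\beta-\beta_0\|_A^2 .
$$
The case $\lambda=0$ is the pooled minimum-norm interpolator.

**Assumption $\mathrm A_q$** ($q\ge1$, with constant $L\ge1$). For every $i$ and every deterministic $F\succeq0$, the variable $\zeta=x_i^\top Fx_i-\operatorname{tr}\Sigma_iF$ satisfies
$$
\|\zeta\|_{2q}+\|\min(\zeta,0)\|_{4q}\le L\|\Sigma_i^{1/2}F\Sigma_i^{1/2}\|_F .
$$

This holds if $x_i=\Sigma_i^{1/2}z_i$, where $z_i$ has independent standardized entries with bounded moments of order $4q$ (see Section 7). Thus $q=1$ needs only four moments. The design assumption of [2] implies $\mathrm A_q$ for every $q$.

Let $a_1,\dots,a_n>0$ solve
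$$
a_i(\lambda+\operatorname{tr}\Sigma_iQ)=1,\qquad Q=\Big(I+\sum_ja_j\Sigma_j\Big)^{-1}.\tag{1}
$$
There is at most one solution. One exists if $\lambda>0$, or if every $\Sigma_i$ has rank greater than $n$ (see Section 7). Define
$$
S_i=a_iQ^{1/2}\Sigma_iQ^{1/2},\qquad \ell_i=\lambda a_i,\qquad M_{ij}=\operatorname{tr}S_iS_j .
$$
Then
$$
Q+\sum_iS_i=I,\qquad \ell_i+\operatorname{tr}S_i=1.\tag{2}
$$
The matrix $M$ is symmetric and entrywise nonnegative. Its row sums are $1-\ell_i-\operatorname{tr}S_iQ<1$. Put
$$
\varepsilon_i=\|S_i\|,\quad \varepsilon=\max_i\varepsilon_i,\quad \kappa=1+\sum_i\varepsilon_i,\quad h=(I-M)^{-1}\mathbf 1,\quad \chi=\max_ih_i .
$$
For one distribution, $\chi$ is the usual variance inflation factor $(1-\operatorname{tr}(I-Q)^2/n)^{-1}$.

Finally, let
$$
\bar\beta=Q\sum_ia_i\mathbb E[x_iy_i],\qquad u_i=\sqrt{a_i}\,(y_i-x_i^\top\bar\beta),\qquad s_i=\mathbb Eu_i^2,\qquad \rho=(I-M)^{-1}s .
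$$
The predicted risk is
$$
\boxed{\ \bar R=\|\bar\beta-\beta_0\|_A^2+\sum_i\rho_i\,a_i\operatorname{tr}(AQ\Sigma_iQ).\ }
$$

**Theorem 1.** Assume $\mathrm A_q$, that (1) has a solution, and that $s_*=\max_i\|u_i\|_{4q}^2<\infty$. There is an event $\Omega$, determined by $X$, with $\mathbb P(\Omega^c)\le(C\varepsilon)^q$ and
$$
\|1_\Omega(R-\bar R)\|_q\le C\Big(s_*\|Q^{1/2}AQ^{1/2}\|_F+\sqrt{s_*}\,\big|Q^{1/2}A(\bar\beta-\beta_0)\big|\Big).
$$
Here $C=C_q(L\kappa\chi)^c$, where $c$ is absolute and $C_q$ depends only on $q$.

For the corollaries, let $y_i=x_i^\top\beta_i+\xi_i$. The noises are independent of each other and of $X$, centered, with variances $\sigma_i^2$. Then
$$
\bar\beta=Q\sum_ia_i\Sigma_i\beta_i,\qquad s_i=a_i\big(\sigma_i^2+\|\beta_i-\bar\beta\|_{\Sigma_i}^2\big).
$$
Write $R_X=\mathbb E[R\mid X]$. This is the risk studied in [1, 2].

**Corollary 2 (the setting of [1]).** Assume $\mathrm A_1$. Suppose $\tau I\preceq\Sigma_i\preceq\tau^{-1}I$ for all $i$, and $p\ge(1+\tau)n$. For every $\lambda\ge0$ and $t\ge1$, with probability at least $1-C/p-1/t$,
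$$
|R_X-\bar R|\le\frac{Ct}{\sqrt p}\,\|A\|\Big(\max_i\sigma_i^2+\max_{0\le i\le n}|\beta_i|^2\Big),
$$
where $C$ is polynomial in $L/\tau$.

The terms $V,B_1,B_2$ of [1] are obtained at this rate by setting signals or noise to zero. The term $B_3$ follows by polarization.

The rate is optimal. For standard Gaussian designs, a common unit signal, no noise, $\lambda=0$ and $A=I$, the risk has law $\mathrm{Beta}((p-n)/2,n/2)$. This has nondegenerate fluctuations of order $p^{-1/2}$ when $n/p$ has a limit in $(0,1)$.

Two special cases illustrate the formula.

- If $\Sigma_i=A=\Sigma$, then
$$
\bar R=\|\bar\beta-\beta_0\|_\Sigma^2+\frac{\chi-1}{n}\sum_i\big(\sigma_i^2+\|\beta_i-\bar\beta\|_\Sigma^2\big).
$$
At $\lambda=0$ this is the formula of [1, Theorem 3.1], with $na_i=\gamma c_0$ and $\chi-1=\gamma c_1$ in their notation.
- If $\lambda=0$ and $A=I$, then $a_i\operatorname{tr}\Sigma_iQ^2=((I-M)\mathbf 1)_i$. Hence, under arbitrary shifts, $\bar R=|\bar\beta-\beta_0|^2+\sum_is_i$.

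**Corollary 3 (arbitrary spectra).** Assume $\mathrm A_q$ and that (1) has a solution. Suppose there are $K$ groups. Group $k$ has $n_k$ observations with common $\Sigma^{(k)},\beta^{(k)},\sigma_{(k)}$, and hence a common value $a_{(k)}$.

Let $R_k,\bar R_k$ denote $R_X,\bar R$ for $A=\Sigma^{(k)}$ and $\beta_0=\beta^{(k)}$. Suppose $\mathcal E_k=\sigma_{(k)}^2+\bar R_k>0$. With $C=C_q(LK\chi)^c$ and probability at least $1-(C/\min_ln_l)^q-t^{-q}$,
$$
|R_k-\bar R_k|\le Ct\,\frac{\max_la_{(l)}\mathcal E_l}{a_{(k)}\mathcal E_k}\sqrt{\frac{\mathcal E_k\bar R_k}{n_k}} .
$$
If $\lambda>0$, then $\chi\le2\nu$ and $a_{(l)}/a_{(k)}\le2\nu$, where, with eigenvalues in decreasing order,
$$
\nu=1+\lambda^{-1}\max_l\sum_{j>n_l/2}\lambda_j(\Sigma^{(l)}).
$$

For a common signal, $\bar R_k$ is the equivalent of [2], with $\mu_k=\lambda n_ka_{(k)}$ and $\overline G=Q/\lambda$. Their formula therefore holds without commutativity, with error at most $\mathrm{poly}(L,K,\nu)\,t\,n_k^{-1/2}\max_l\mathcal E_l$. If $\nu$ is bounded and all $\mathcal E_l\asymp1$, the relative error is $O_P((n_k\bar R_k)^{-1/2})$.

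In the commuting case, the error bound of [2] can be smaller, in particular for the noise-averaged variance at low effective dimension. We do not claim to improve it there.

## 3. The exposure process

### Standard tools

**(T1) Burkholder's inequalities [12].** Suppose martingale differences $\zeta_k$ have conditional $L^{2q}$ norms bounded by predictable variables $c_k$. For $r\in\{q,2q\}$,
$$
\Big\|\max_m\Big|\sum_{k\le m}\zeta_k\Big|\Big\|_r\le C_q\Big\|\Big(\sum_kc_k^2\Big)^{1/2}\Big\|_r .
$$
This is the conditional square-function inequality for $r\le2$. It follows from the Burkholder–Rosenthal inequality for $r\ge2$.

**(T2) [13, Corollary 3].** Let $V$ be a function of independent variables, and let $V^{(j)}$ result from resampling the $j$th. Write $\mathbb E'$ for expectation over the resampling. If $\sum_j\mathbb E'(V-V^{(j)})_+^2\le b$ almost surely, then $\mathbb P(V>\mathbb EV+t)\le e^{-t^2/(4b)}$.

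**(T3) Symmetrization and contraction [14].** For independent vectors $g_j$ and independent random signs $\varsigma_j$,
$$
\mathbb E\sup_{z\in\mathcal U}\sum_j\big(\mathbb E|g_j^\top z|-|g_j^\top z|\big)\le2\,\mathbb E\sup_{z\in\mathcal U}\sum_j\varsigma_jg_j^\top z .
$$

### Normalization and conventions

Put $v_i=\sqrt{a_i}\,Q^{1/2}x_i$. These vectors satisfy $\mathrm A_q$ with second moments $S_i$. More generally, a *normalized system* consists of independent vectors satisfying $\mathrm A_q$, a matrix $Q\succ0$, and numbers $\ell_i$ (all positive or all zero), such that (2) holds. Sections 4 and 5 use only these properties.

Relabel so that
$$
\varepsilon_1\le\varepsilon_2\le\dots\le\varepsilon_n .
$$

We have $\operatorname{tr}S_k\le1$ and $\|S_k\|_F\le\sqrt{\varepsilon_k}$. For any matrix $F$, split the symmetric part of $S_k^{1/2}FS_k^{1/2}$ into positive and negative parts. Assumption $\mathrm A_q$ then gives, for all $F$ and $g$,
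$$
\begin{aligned}
\|v_k^\top Fv_k-\operatorname{tr}S_kF\|_{2q}&\le2L\min\big(\varepsilon_k\|F\|_F,\sqrt{\varepsilon_k}\|F\|\big),\\
\|g^\top v_k\|_{4q}^2&\le2L\,g^\top S_kg .
\end{aligned}\tag{3}
$$

Fix thresholds $\Lambda,\Theta\ge1$, to be chosen below. We use the following conventions.

- Constants $C$, including those implicit in $\lesssim$, have the form $C_q(L\kappa\chi\Lambda)^c$. They do not depend on $\Theta$ until it is fixed.
- We assume $\varepsilon\le1/C$ for a sufficiently large such constant. Otherwise the probability statements are vacuous.
- $\mathbb E_k$ conditions on the first $k-1$ observations. At step $k$, $\zeta=O_r(b)$ means $(\mathbb E_k|\zeta|^r)^{1/r}\lesssim b$.
- $Z$, with any decoration, denotes a nonnegative function of $X$ with $\|Z\|_{2q}\lesssim\sqrt\varepsilon$.

### The hybrids

Define
$$
G_k^\circ=\Big(Q+\sum_{j\le k}\frac{v_jv_j^\top}{\ell_j}+\sum_{j>k}S_j\Big)^{-1},\qquad
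\Delta_k^\circ=G_k^\circ\sum_{j\le k}\Big(\frac{v_ju_j}{\ell_j}-\mathbb Ev_ju_j\Big).
$$
When the $\ell_j$ vanish, replace them by $t$ and let $t\downarrow0$. The limit $G_k^\circ$ exists by monotonicity.

We have $G_0^\circ=I$ and $\sum_j\mathbb Ev_ju_j=Q^{1/2}\bar\beta$. For $\lambda>0$, the normal equations therefore give
$$
\Delta_n^\circ=Q^{-1/2}(\hat\beta-\bar\beta).\tag{4}
$$
For $\lambda=0$, the same computation applies to $X^\top(XX^\top+t\operatorname{diag}(1/a_i))^{-1}y$. So (4) holds whenever $X$ has full row rank.

### The stopped process

Start from $G_0=I$ and $\Delta_0=0$. At step $k$, put
$$
\eta_k=\operatorname{tr}S_k(G_{k-1}-I),\qquad e_k=u_k-v_k^\top\Delta_{k-1},\qquad \mu_k=\mathbb E_kv_ke_k .
$$
If the step is *active*, as defined below, write $G=G_{k-1}$ and set
$$
H=(I-GS_k)^{-1}G,\quad w=Hv_k,\quad d_k=\ell_k+v_k^\top Hv_k,\quad \phi=\frac1{\max(d_k,1/2)},
$$
$$
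G_k=H-\phi ww^\top,\qquad \Delta_k=\Delta_{k-1}+\phi we_k-G_k\mu_k,\qquad Y_k=GS_kG .
$$
Otherwise set $G_k=G_{k-1}$, $\Delta_k=\Delta_{k-1}$ and $Y_k=0$.

Let $T$ be the strictly lower triangular matrix with $T_{ik}=\operatorname{tr}S_iY_k$ for $k<i$. Step $k$ is active if all earlier steps are active with $d_j\ge1/2$, if $\|G_{k-1}\|\le\Lambda$, and if
$$
|\eta_k|\le\tfrac14,\qquad \sum_{j\le k}\eta_j^2\le\Theta,\qquad \big((I-T)^{-1}\mathbf 1\big)_k\le2\chi.\tag{5}
$$
Activity at step $k$ is determined by $v_1,\dots,v_{k-1}$. Call the run *complete* if every step is active and every $d_k\ge1/2$.

As long as the steps are active with $d_k\ge1/2$, the process equals the hybrids. Indeed, for positive $\ell_k$, the Sherman–Morrison formula gives $G_k^\circ=H-ww^\top/d_k$ and $G_k^\circ v_k/\ell_k=w/d_k$. Also
$$
(G_k^\circ)^{-1}(\Delta_k^\circ-\Delta_{k-1}^\circ)=v_ke_k/\ell_k-\mu_k .
$$
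The resulting recursions pass to the limit $t\downarrow0$. In that limit $Hv_j=0$ for $j<k$, so $d_k>0$ makes $v_k$ linearly independent of its predecessors. Thus (4) holds for $\Delta_n$ on a complete run, for every $\lambda\ge0$.

Finally, $0\le T_{ik}\le\Lambda^2\varepsilon_k$. The matrix $(I-T)^{-1}=I+(I-T)^{-1}T$ is entrywise nonnegative. If the last condition in (5) holds at index $i$, it follows that
$$
z=f+Tz\quad\Longrightarrow\quad |z_i|\le|f_i|+2\chi\Lambda^2\sum_{j<i}\varepsilon_j|f_j|.\tag{6}
$$

## 4. The approximate Cholesky factorization

**Lemma 4.** For deterministic symmetric $F,D$ and each $m\le n$,
$$
\Big|\operatorname{tr}F(G_m-I)-\sum_{k\le m}\frac{\eta_k}{1+\eta_k}\operatorname{tr}FY_k\Big|\le(C+Z)\|F\|_F,\tag{7}
$$
$$
\Big|\operatorname{tr}FG_mDG_m-\operatorname{tr}FD-\sum_{k\le m}\operatorname{tr}(FY_k)\operatorname{tr}(DY_k)\Big|\le(C\sqrt\Theta+Z)\|F\|_F\|D\|.\tag{8}
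$$
Sums involving $Y_k$ run over active steps.

*Proof.* Consider an active step, and drop the index on $S,Y,\eta,d$. Since $\Lambda\varepsilon\le1/2$, we have $G\preceq H\preceq2G$. Since $\phi\,v_k^\top Hv_k\le1$, we also have
$$
0\preceq G_k\preceq H,\qquad \phi\le2,\qquad \phi|w|^2\le2\Lambda .
$$

Put $P=H-G=GSH$. Then $\|P\|\lesssim\varepsilon_k$ and $\operatorname{tr}P\lesssim1$. Both $P-Y$ and $HSH-Y$ have nuclear norm $\lesssim\varepsilon_k$.

By (2), $\mathbb E_kd=1+\eta+\operatorname{tr}SP$. By (3), and because $\phi$ is a $4$-Lipschitz function of $d$,
$$
\phi=(1+\eta)^{-1}+O_{2q}(\sqrt{\varepsilon_k}).\tag{9}
$$

For any predictable matrix $F$, not necessarily symmetric, let $[F]=\min(\sqrt{\varepsilon_k}\|F\|_F,\|F\|)$. Then $|\operatorname{tr}FY|\lesssim[F]$. Equations (3) and (9) give
$$
\phi\,w^\top Fw=\frac{\operatorname{tr}FY}{1+\eta}+O_{2q}(\sqrt{\varepsilon_k}\,[F]).\tag{10}
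$$
With $\delta G=G_k-G=P-\phi ww^\top$, it follows that
$$
\operatorname{tr}(F\,\delta G)=\frac{\eta}{1+\eta}\operatorname{tr}FY+O_{2q}(\varepsilon_k\|F\|_F).\tag{11}
$$

Now let $F,D$ be symmetric, with $\|F\|_F=\|D\|=1$. The increment of $\operatorname{tr}FG_kDG_k$ is
$$
2\operatorname{tr}(DGF\,\delta G)+\operatorname{tr}FPDP-2\phi\,w^\top FPDw+(\phi w^\top Fw)(\phi w^\top Dw).
$$
Apply (11) to the first term. The next two are $\lesssim\varepsilon_k$ in absolute value. In the last term, first replace the $F$-factor by (10), using $|\phi w^\top Dw|\le2\Lambda$. Then replace the $D$-factor, using $|\operatorname{tr}FY|\lesssim\sqrt{\varepsilon_k}$. The increment is therefore
$$
\operatorname{tr}(FY)\operatorname{tr}(DY)+O_{2q}(\varepsilon_k),
$$
plus a predictable term of size $\lesssim|\eta|\sqrt{\varepsilon_k}$. By (5), these predictable terms sum to at most $C\sqrt\Theta$.

It remains to sum errors of the form $O_{2q}(\varepsilon_k)$. Their conditional means sum to at most $C$. By (T1), their centered parts sum to a variable of $L^{2q}$ norm $\lesssim(\sum_k\varepsilon_k^2)^{1/2}\lesssim\sqrt\varepsilon$. This proves (7) and (8). ∎

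Define the symmetric matrix
$$
E=(I-T)(I-T)^\top-(I-M)=M-T-T^\top+TT^\top .
$$
Let $i\ne j$, and suppose step $\min(i,j)$ is active. Apply (8) with $F=S_i$, $D=S_j$ and $m=\min(i,j)-1$. The three terms on its left are $T_{ij}+T_{ji}$, $M_{ij}$ and $(TT^\top)_{ij}$. On the diagonal, $E_{ii}=M_{ii}+\sum_{k<i}T_{ik}^2$. Hence
$$
|E_{ij}|\le\sqrt{\varepsilon_i}\,\varepsilon_j\,(C\sqrt\Theta+Z_{ij}),\qquad |E_{ii}|\le C\varepsilon_i.\tag{12}
$$

**Proposition 5.** One can choose $\Theta\le C$ so that the following holds. Outside an event determined by $X$, of probability at most $(C\varepsilon)^q$, either the run is complete or $\max_k\|G_k^\circ\|>\Lambda$. Moreover, for each deterministic symmetric $F$,
$$
|\operatorname{tr}F(G_n-I)|\le(C+Z)\|F\|_F.\tag{13}
$$

*Proof.* Apply (7) with $F=S_i$ and $m=i-1$. Replacing $\eta_k/(1+\eta_k)$ by $\eta_k$ costs at most $C\varepsilon_i\Theta$. Provided $\Theta\sqrt\varepsilon\le1$, we obtain
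$$
\eta=f+T\eta,\qquad |f_i|\le\sqrt{\varepsilon_i}\,(C+Z_i).
$$

Put $Z_i'=\sum_{j\ne i}\varepsilon_jZ_{ij}$. By Minkowski's and Markov's inequalities, with probability at least $1-(C\varepsilon)^q$,
$$
\sum_i\varepsilon_i(Z_i^2+Z_i'^2)\le(8\chi)^{-2}.
$$
Work on this event. Let $m$ be the first inactive step, or $n$ if there is none. Restrict all vectors and matrices to indices at most $m$.

By (12), the absolute row sums of $E$ are at most $C\sqrt{\Theta\varepsilon}+1/(8\chi)\le1/(2\chi)$. After restriction, $(I-M)h\ge\mathbf 1$ entrywise. Therefore
$$
(I-T)(I-T)^\top h\ge\tfrac12\mathbf 1 .
$$
Multiplying by the nonnegative matrix $(I-T)^{-1}$ gives
$$
(I-T)^{-1}\mathbf 1\le2(I-T)^\top h\le2\chi\mathbf 1 .
$$

Thus (6) applies. Since $\varepsilon_j\le\varepsilon_i$ for $j<i$, and $\sum_j\varepsilon_jZ_j\le\sqrt\kappa$, it gives
$$
|\eta_i|\le\sqrt{\varepsilon_i}\,(C_1+Z_i)\qquad(i\le m),
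$$
with $C_1$ independent of $\Theta$. Choose $\Theta=2\kappa C_1^2+1$. For $\varepsilon\le1/C$, all of (5) then holds at step $m$. So step $m$ can be inactive only if $d_{m-1}<1/2$ or $\|G_{m-1}\|>\Lambda$.

At an active step, $\mathbb E_kd_k\ge3/4$. By the lower-tail part of $\mathrm A_q$, the conditional probability that $d_k<1/2$ is at most $(C\varepsilon_k)^{2q}$. These bounds sum to at most $(C\varepsilon)^q$. This proves the first assertion.

Inequality (13) follows from (7), since $\sum|\eta_k|\sqrt{\varepsilon_k}\le\sqrt{\kappa\Theta}$ over active steps. ∎

## 5. The norm bound

In the setting of Corollary 2, the bound $G_k^\circ\preceq Q^{-1}$ would suffice. The next proposition removes all dependence on $\|Q^{-1}\|$.

**Proposition 6.** There is $\Lambda$, polynomial in $L\kappa\chi$, such that $\mathbb P(\max_k\|G_k^\circ\|>\Lambda)\le(C\varepsilon)^q$.

*Proof.* Put
$$
W=Q+\sum_jv_jv_j^\top,\qquad \gamma=\frac1{32\chi^2},\qquad \sqrt\alpha=\frac{\gamma}{200L\kappa},\qquad \vartheta=\frac{\alpha\gamma}4 .
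$$
It suffices to show that $W\succeq\vartheta I$ with probability at least $1-(C\varepsilon)^q$. Indeed, $\ell_j\le1$ gives $G_k^\circ\preceq(\mathbb E_{k+1}W)^{-1}$, and
$$
\mathbb E_{k+1}W\succeq\vartheta\,\mathbb E_{k+1}[1_{\{W\succeq\vartheta I\}}]\,I .
$$
Doob's maximal inequality then gives the claim with $\Lambda=2/\vartheta$.

We may assume $\varepsilon\le\gamma/8$. Partition the indices greedily into at most $9\kappa/\gamma$ blocks $J$, each with $\sum_{j\in J}\varepsilon_j\le\gamma/4$.

*Step 1: remove one block.* Fix $J$. Put $\pi_j=1-\gamma h_j\in[1/2,1]$ and
$$
W_0=Q+\alpha I+\sum_{j\notin J}\pi_jS_j,\qquad U=\gamma\sum_jh_jS_j+\sum_{j\in J}S_j .
$$
Then $\|U\|\le2\gamma\chi\le1/2$ and $I-U\preceq W_0\preceq2I$. Hence
$$
W_0^{-1}\preceq I+U+2\|U\|^2I\preceq(1+\gamma/4)I+U .
$$
Since $Mh=h-\mathbf 1$, this gives $\operatorname{tr}S_iW_0^{-1}\le1+\gamma h_i-\gamma/2$. Consequently
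$$
\ell_i':=1-\pi_i\operatorname{tr}S_iW_0^{-1}\ge\gamma/4 .
$$

The vectors $\sqrt{\pi_j}\,W_0^{-1/2}v_j$ for $j\notin J$, the numbers $\ell_j'$, and the matrix $Q'=W_0^{-1/2}(Q+\alpha I)W_0^{-1/2}$ form a normalized system. Its parameters satisfy $\varepsilon_j'\le2\varepsilon_j$ and $\chi'\le4/\gamma$. Since $Q'\succeq(\alpha/2)I$, all its hybrids have norm at most $2/\alpha$.

Apply Proposition 5 to this system with threshold $2/\alpha$. Its final hybrid is $W_0^{1/2}\Gamma W_0^{1/2}$, where
$$
\Gamma=\Big(Q+\alpha I+\sum_{j\notin J}\frac{\pi_j}{\ell_j'}v_jv_j^\top\Big)^{-1}.
$$
The matrix $F=\sum_{j\in J}\varepsilon_jS_j$ has $\operatorname{tr}F\le\gamma/4$ and $\|F\|_F\le\sqrt\varepsilon$. By (13), with probability at least $1-(C\varepsilon)^q$,
$$
\operatorname{tr}F\Gamma\le2\operatorname{tr}F+C\sqrt\varepsilon\le1.\tag{14}
$$

*Step 2: use the removed block.* Condition on the vectors outside $J$, and suppose (14) holds. Define
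$$
\mathcal U_J=\{z:|z|\le1,\ z^\top\Gamma^{-1}z\le2\alpha\},\qquad
V_J=\sup_{z\in\mathcal U_J}\sum_{j\in J}\sqrt{\varepsilon_j}\big(\mathbb E|v_j^\top z|-|v_j^\top z|\big).
$$
By (T3), $\mathbb EV_J\le2\sqrt{2\alpha\operatorname{tr}F\Gamma}\le3\sqrt\alpha$.

Let $z_*$ be a maximizer. Replacing $v_j$ by an independent copy $v_j'$ decreases $V_J$ by at most $\sqrt{\varepsilon_j}\,|v_j'^\top z_*|$. So (T2) applies with $b=\sum_{j\in J}\varepsilon_j^2\le\varepsilon$, and
$$
\mathbb P(V_J>4\sqrt\alpha)\le e^{-\alpha/(4\varepsilon)}\le(C\varepsilon)^q .
$$
By a union bound, with probability at least $1-(C\varepsilon)^q$, we have $V_J\le4\sqrt\alpha$ for every block.

*Step 3: conclude.* On this event, suppose a unit vector $z$ has $z^\top Wz\le\vartheta$. Since $\Gamma^{-1}\preceq\alpha I+(4/\gamma)W$, it lies in every $\mathcal U_J$. Hölder's inequality and (3) give
$$
\sqrt{\varepsilon_j}\,\mathbb E|v_j^\top z|\ge\frac{\sqrt{\varepsilon_j\,z^\top S_jz}}{2L}\ge\frac{z^\top S_jz}{2L}.
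$$
Sum over all $j$, and use $z^\top Qz\le\vartheta$ and $\sum_j(v_j^\top z)^2\le\vartheta$. This yields
$$
\frac{1-\vartheta}{2L}\le\sqrt{\kappa\vartheta}+\frac{36\kappa\sqrt\alpha}{\gamma}\le\frac{37}{200L},
$$
a contradiction. ∎

## 6. Proof of Theorem 1

Take $\Lambda$ from Proposition 6 and $\Theta$ from Proposition 5. All constants now have the form claimed in the theorem. The run is complete with probability at least $1-(C\varepsilon)^q$.

If $s_*=0$, then every $\Delta_k$ vanishes and the claim is immediate. Otherwise rescale so that $s_*=1$. Put
$$
r_k=\mathbb E_ke_k^2,\qquad b_k=1_{\{k\text{ active}\}}\big(1+\Delta_{k-1}^\top S_k\Delta_{k-1}\big)^{1/2},\qquad N=\max_k\|b_k^2\|_q\ge1 .
$$
Let $\theta_k=\sqrt{\varepsilon_k}+|\eta_k|$ at active steps, and $\theta_k=0$ otherwise. By (5), $\sum_k\theta_k^2\lesssim1$.

**Step 1: increments.** At an active step, (3) gives $e_k=O_{4q}(b_k)$. Also $|\mu_k|\le\sqrt{\varepsilon_kr_k}\lesssim\sqrt{\varepsilon_k}\,b_k$. The increment is
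$$
\delta_k:=\Delta_k-\Delta_{k-1}=\phi we_k-H\mu_k+\phi w(w^\top\mu_k).
$$
We have $\mathbb E_kwe_k=H\mu_k$ and, by (9), $\phi-1=O_{2q}(\theta_k)$. For predictable $g$, Hölder's inequality gives
$$
g^\top\delta_k=O_{2q}(\sqrt{\varepsilon_k}\,b_k|g|),\qquad |\mathbb E_kg^\top\delta_k|\lesssim\theta_k\sqrt{\varepsilon_k}\,b_k|g|.\tag{15}
$$
In particular, $N<\infty$ by induction on $k$.

For symmetric $F$,
$$
\delta_k^\top F\delta_k=\phi^2e_k^2\,w^\top Fw-2\phi e_k\,w^\top FG_k\mu_k+\mu_k^\top G_kFG_k\mu_k .
$$
The last term is $\lesssim\varepsilon_kb_k^2\|F\|$ in absolute value. In the middle term,
$$
w^\top FG_k\mu_k=w^\top FH\mu_k-(\phi w^\top Fw)(w^\top\mu_k)=O_{4q}(\varepsilon_kb_k\|F\|).
$$
Applying (9) and (10) to the first term, we obtain
$$
\delta_k^\top F\delta_k=\frac{e_k^2}{(1+\eta_k)^2}\operatorname{tr}FY_k+O_q(\varepsilon_kb_k^2\|F\|_F).\tag{16}
$$

**Step 2: summation.** Suppose $\zeta_k=O_{2q}(c_k)$ and $|\mathbb E_k\zeta_k|\lesssim\theta_kc_k$, with $c_k$ predictable. Use (T1) for the centered parts and Cauchy–Schwarz for the means. For $r\in\{q,2q\}$,
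$$
\Big\|\max_m\Big|\sum_{k\le m}\zeta_k\Big|\Big\|_r\lesssim\Big\|\Big(\sum_kc_k^2\Big)^{1/2}\Big\|_r.\tag{17}
$$

Since $\|\sum_k\varepsilon_kb_k^2\|_q\le\kappa N$, equations (15) and (17) give, for deterministic $g$,
$$
\big\|\max_m|g^\top\Delta_m|\big\|_{2q}\lesssim\sqrt N\,|g|.\tag{18}
$$
Squaring and summing over the rows of $F$ gives $\|\max_m|F\Delta_m|\|_{2q}\lesssim\sqrt N\|F\|_F$.

The increment of $\Delta_k^\top F\Delta_k$ is $2(F\Delta_{k-1})^\top\delta_k+\delta_k^\top F\delta_k$. Sum the first part by (15), (17) and Hölder's inequality. Sum the second by (16) and Minkowski's inequality. The result is
$$
\Big\|\Delta_m^\top F\Delta_m-\sum_{k\le m}\frac{e_k^2}{(1+\eta_k)^2}\operatorname{tr}FY_k\Big\|_q\lesssim N\|F\|_F.\tag{19}
$$

Take $F=S_i$ and $m=i-1$. Then
$$
b_i^2\le1+C\sum_{k\text{ active}}\varepsilon_ke_k^2+|f_i'|,\qquad \|f_i'\|_q\lesssim\sqrt{\varepsilon_i}\,N .
$$
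Using $(\sum_i\varepsilon_if_i'^2)^{1/2}\le\sum_i\sqrt{\varepsilon_i}\,|f_i'|$, we deduce
$$
\Big\|\Big(\sum_i\varepsilon_ib_i^4\Big)^{1/2}\Big\|_q\lesssim N.\tag{20}
$$

Now apply (17) to $\zeta_k=((1+\eta_k)^{-2}e_k^2-r_k)\operatorname{tr}FY_k$, with $c_k=\sqrt{\varepsilon_k}\,b_k^2\|F\|_F$. By (19) and (20),
$$
\Big\|\Delta_m^\top F\Delta_m-\sum_{k\le m}r_k\operatorname{tr}FY_k\Big\|_q\lesssim N\|F\|_F.\tag{21}
$$

**Step 3: the residual equation.** We have
$$
r_i=s_i-2(\mathbb Ev_iu_i)^\top\Delta_{i-1}+\Delta_{i-1}^\top S_i\Delta_{i-1},\qquad |\mathbb Ev_iu_i|\le\sqrt{\varepsilon_i}.
$$
By (18) and (21),
$$
(I-T)r=s+f,\qquad \|f_i\|_q\lesssim\sqrt{\varepsilon_i}\,N.\tag{22}
$$
At an active step, (6) applies and $b_i^2\le3+2r_i$. Hence $N\le C+C\sqrt\varepsilon\,N$. Since $N$ is finite and $\varepsilon\le1/C$, we conclude that $N\lesssim1$.

**Step 4: identification of the risk.** Put
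$$
B=Q^{1/2}AQ^{1/2},\qquad t_i=\operatorname{tr}BY_i,\qquad t_i^0=\operatorname{tr}BS_i,\qquad \omega=(I-M)^{-1}t^0 .
$$
By Cauchy–Schwarz and (2), $|t^0|^2\le\sum_i\operatorname{tr}B^2S_i\le\|B\|_F^2$. The symmetric nonnegative matrix $(I-M)^{-1}$ has row sums at most $\chi$. Hence
$$
|\omega|\le\chi\|B\|_F,\qquad \sum_j\sqrt{\varepsilon_j}\,|\omega_j|\lesssim\|B\|_F.\tag{23}
$$

Let $\psi=t-(I-T)^\top\omega$. Then
$$
(I-T)\psi=(t-Tt-t^0)-E\omega .
$$
On a complete run, bound the first term by (8), with $F=B$, $D=S_i$ and $m=i-1$. Bound the second by (12), applied to $E_{ji}=E_{ij}$, and (23). This gives
$$
|((I-T)\psi)_i|\le\varepsilon_i(C+Z_i^B)\|B\|_F .
$$

Let $\Omega$ be the event that the run is complete and $\sum_i\varepsilon_i(Z_i^B)^2\le1$. It is determined by $X$, and $\mathbb P(\Omega^c)\le(C\varepsilon)^q$. On $\Omega$, (6) and the ordering of the $\varepsilon_i$ give $|\psi_i|\le\varepsilon_i(C+Z_i^B)\|B\|_F$. Hence
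$$
\sum_i\psi_i^2/\varepsilon_i\lesssim\|B\|_F^2 .
$$

By (22),
$$
t^\top r=\omega^\top s+\omega^\top f+\psi^\top r .
$$
Equations (22) and (23) give $\|\omega^\top f\|_q\lesssim\|B\|_F$. On $\Omega$ we have $r_i\lesssim b_i^2$, so Cauchy–Schwarz and (20) give $\|1_\Omega\,\psi^\top r\|_q\lesssim\|B\|_F$. Also $\omega^\top s=\sum_i\rho_i\operatorname{tr}BS_i$. Combining these facts with (21),
$$
\Big\|1_\Omega\Big(\Delta_n^\top B\Delta_n-\sum_i\rho_i\operatorname{tr}BS_i\Big)\Big\|_q\lesssim\|B\|_F .
$$

Finally, on $\Omega$, (4) gives
$$
R=\|\bar\beta-\beta_0\|_A^2+2\big(Q^{1/2}A(\bar\beta-\beta_0)\big)^\top\Delta_n+\Delta_n^\top B\Delta_n .
$$
The middle term is bounded by (18), and $\operatorname{tr}BS_i=a_i\operatorname{tr}(AQ\Sigma_iQ)$. This proves Theorem 1. ∎

## 7. Remaining proofs

**Independent entries satisfy $\mathrm A_q$.** Let $F\succeq0$, and let $z$ have independent standardized entries with bounded moments of order $4q$. Two applications of the inequality $\|\sum\zeta_j\|_r^2\le C_r\sum\|\zeta_j\|_r^2$, valid for martingale differences and $r\ge2$ [12], bound the off-diagonal part of $z^\top Fz$ in $L^{4q}$ by $C\|F\|_F$.

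The same inequality bounds $\sum_jF_{jj}(z_j^2-1)$ in $L^{2q}$ by $C\|F\|_F$. The lower tail of this sum is sub-Gaussian at scale $\|F\|_F$, because $\mathbb Ee^{-t(V-\mathbb EV)}\le e^{t^2\mathbb EV^2/2}$ for $V\ge0$ and $t\ge0$. ∎

**The fixed point.** Solutions of (1) are the critical points, with $a_i=e^{t_i}$, of
$$
\Phi(t)=\log\det\Big(I+\sum_ie^{t_i}\Sigma_i\Big)+\lambda\sum_ie^{t_i}-\sum_it_i .
$$
Suppose $\lambda>0$, or that all ranks exceed $n$. Then $\Phi(t)\ge(n+1)\max(0,t_1,\dots,t_n)-\sum_it_i-\text{const}$. So $\Phi$ is coercive and has a minimizer.

For uniqueness, let $a,a'$ be solutions with $c=\max_ia_i'/a_i>1$. Then $Q'\succ Q/c$. At a maximizing index, $a_i'(\lambda+\operatorname{tr}\Sigma_iQ')>a_i(\lambda+\operatorname{tr}\Sigma_iQ)$, although both sides equal $1$. Exchanging $a$ and $a'$ completes the proof. ∎

**Averaging over the noise.** Both $R_X$ and $\bar R$ depend on the noise only through its variances. We may therefore take $\xi_i=\pm\sigma_i$ with independent random signs. Since $\Omega$ is determined by $X$, Jensen's inequality transfers Theorem 1 from $R$ to $R_X$.

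**Proof of Corollary 2.** By (2), $\operatorname{tr}Q\ge p-n\ge\tau p/2$. Hence $a_i\le2/(\tau^2p)$, and
$$
\varepsilon\le\frac2{\tau^3p},\qquad \kappa\le\frac3{\tau^3},\qquad Q\succeq\frac{\tau^3}3I .
$$
The row sums of $M$ are then at most $1-\tau^3/3$, so $\chi\le3/\tau^3$. Moreover,
$$
|\bar\beta|\le C\max_i|\beta_i|,\qquad s_*\le\frac Cp\max_i(\sigma_i^2+|\beta_i|^2),\qquad \|Q^{1/2}AQ^{1/2}\|_F\le\sqrt p\,\|A\| .
$$
Apply Theorem 1 with $q=1$, followed by Markov's inequality. ∎

**Proof of Corollary 3.** By (2), $n_lS_{(l)}\preceq I$. Thus $\varepsilon\le1/\min_ln_l$ and $\kappa\le K+1$.

The equation $\rho=s+M\rho$ says that $\rho_{(l)}=a_{(l)}\mathcal E_l$. By (3), $s_*\le4L\max_l\rho_{(l)}$.

Here $B=S_{(k)}/a_{(k)}$. Keeping only group $k$ in the formula for $\bar R_k$ gives $\bar R_k\ge n_k\mathcal E_k\|S_{(k)}\|_F^2$. Therefore
$$
\|B\|_F\le\frac1{a_{(k)}}\sqrt{\frac{\bar R_k}{n_k\mathcal E_k}},\qquad
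|Q^{1/2}A(\bar\beta-\beta_0)|^2\le\|B\|\,\bar R_k\le\frac{\bar R_k}{n_ka_{(k)}} .
$$
Theorem 1 and Markov's inequality give the stated bound.

Now let $\lambda>0$. Since $Q\preceq(I+n_la_{(l)}\Sigma^{(l)})^{-1}$,
$$
1-\lambda a_{(l)}=\operatorname{tr}S_{(l)}\le\frac12+a_{(l)}\sum_{j>n_l/2}\lambda_j(\Sigma^{(l)}).
$$
Thus $1/(2\nu)\le\lambda a_{(l)}\le1$, which bounds the ratios $a_{(l)}/a_{(k)}$. The row sums of $M$ are at most $1-1/(2\nu)$, so $\chi\le2\nu$. ∎
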